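# Free-Flow Routing Games: A Short Proof of the Tight Price of Anarchy Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $\theta$-free-flow congestion game, the strategies open to a player have uncongested costs within a factor $1+\theta$ of each other. Benita, Bilò, Monnot, Piliouras and Vinci determined the worst-case Price of Anarchy of these games for arbitrary classes of latency functions, both in general and on path-disjoint networks. We give a short, self-contained proof of both theorems, including all their tightness claims. Each upper bound is a sum of scalar inequalities. The lower bounds use the connectedness of an interval, a geometric series and one rounding lemma. No linear program appears.

## 1. Introduction

Drivers crossing a city do not weigh every route. They discard those that would be far too long even on empty roads, and choose selfishly among the rest. The classical worst cases of selfish routing ignore the first of these steps: in Pigou's network, one route is free when empty and the other is not.

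Benita et al. (2020) modelled that step by $\theta$-free-flow games and computed their Price of Anarchy (PoA) exactly. The answer depends on the topology. For quartic latencies and $\theta=1$, the classical value $2.1505$ drops to $1.6994$ in general networks and to $1.3652$ in path-disjoint ones. Their proof uses several primal-dual pairs of linear programs, a continuity analysis of auxiliary suprema, and three separate network simulations.

*How much of this machinery do the theorems need?* We show that a few elementary arguments suffice.

### 1.1 Our Contribution

We reprove Theorems 1 and 2 of Benita et al. under the original hypotheses, and obtain their Corollary 1 along the way. The statements are theirs. So are the dual inequalities behind the general upper bound and, up to scaling and simpler wiring, the extremal load balancing games. The proof changes in four places.

1. **General upper bound.** We take the smaller of two multipliers supplied by the definition of the bound. This replaces the case analysis of an optimal dual solution.
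2. **Path-disjoint upper bound.** We cut the equilibrium latency at one threshold and bound the two parts separately. This replaces the pairing of links, the deformation of their coefficients, and the subsequent duality argument.
3. **Lower bound for homogeneous latencies.** Two nonempty open sets covering an interval must meet. This replaces the continuity lemmas, the limiting cases, strong duality and complementary slackness.
4. **Networks.** One rounding lemma handles all three families of instances. It does not require latency values to be made rational, which is delicate where a latency function is locally constant.

Section 3 proves the upper bounds and the appendix proves tightness. The only result we import is the existence of equilibria.

### 1.2 Related Work

*Price of Anarchy in routing games:* The measure is due to Koutsoupias and Papadimitriou (1999). Roughgarden and Tardos (2002) and Roughgarden (2003) gave the tight non-atomic bounds. We borrow from the latter the simulation of a scaled latency by edges in series. Summing scalar inequalities against the equilibrium condition is the method of Correa et al. (2004, 2008). Their 2008 paper also treats games whose equilibrium latencies stay close to the free-flow ones, and one half of our path-disjoint argument is that estimate. Dumrauf and Gairing (2006) studied polynomials with prescribed minimum and maximum degree. Recently, Cheng and Jiang (2026) found another dependence on topology, for approximate equilibria.

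*Restricted strategy sets:* Jahn et al. (2005) limited route lengths in centrally optimized traffic. Bilò and Vinci (2020) analyzed free-flow games with affine latencies. For general latencies, the proof of Benita et al. is the only one we know.

*Proof techniques:* That proof follows the primal-dual method of Bilò (2018); see also Bilò and Vinci (2023). Building a tight instance from two opposing constraints is an idea found in Roughgarden (2015). Our use of connectedness is familiar from elementary proofs of minimax theorems, such as that of Komiya (1988). The load comparison in Lemma 2 is a standard argument for games with singleton strategies.

## 2. Model and Definitions

**Non-atomic Congestion Games.** A game has a finite set $E$ of resources and finitely many player types. Type $i$ has an amount $r_i\ge0$ of players and a set $\Sigma_i$ of strategies, which are nonempty subsets of $E$. The total amount $W=\sum_i r_i$ is positive. Each resource has a continuous non-decreasing latency $\ell_e$ on $[0,\infty)$, positive on $(0,\infty)$.

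**Classes of Congestion Games.** In a *network game*, the resources are the edges of a directed graph, and the strategies of a type are all paths from its source to its sink. The game is *single-source* if all sources coincide. It is *path-disjoint* if distinct source-sink paths share no node other than common endpoints. In a *load balancing game* all strategies are singletons. A *parallel-link game* is a load balancing game with one type.

**Latency Functions.** For a class $\mathcal F$ of latencies, let $[\mathcal F]_H=\{g-g(0):g\in\mathcal F\}$. The class $\mathcal F$ is:

- *scale-closed* if it is closed under multiplication by positive numbers;
- *weakly diverse* if it contains a positive constant and every nonzero member of $[\mathcal F]_H$;
- *strongly diverse* if it contains every nonzero function $af+\beta$ with $f\in[\mathcal F]_H$ and $a,\beta\ge0$.

Strong diversity implies weak diversity.

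**Equilibria and Their Quality.** A profile $\sigma$ distributes each type over its strategies and puts a load $k_e(\sigma)$ on each resource $e$. A strategy $S$ then costs $\sum_{e\in S}\ell_e(k_e(\sigma))$, and the total latency is
$$\mathsf{SUM}(\sigma)=\sum_e k_e(\sigma)\,\ell_e(k_e(\sigma)).$$
A profile is an *equilibrium* if every type uses only its cheapest strategies. Every game as above has an equilibrium (Beckmann et al. 1956). The PoA is the supremum of $\mathsf{SUM}(\sigma)/\mathsf{SUM}(\sigma^*)$ over equilibria $\sigma$, where $\sigma^*$ minimizes $\mathsf{SUM}$.

**Free-Flow Congestion Games.** Fix $\theta\in[0,\infty)$. A game is *$\theta$-free-flow* if
$$\sum_{e\in S}\ell_e(0)\le(1+\theta)\sum_{e\in S'}\ell_e(0)\qquad\text{for all } i \text{ and all } S,S'\in\Sigma_i .$$

## 3. Price of Anarchy of Free-Flow Congestion Games

Fix a nonempty class $\mathcal F$ and write $\mathcal G=[\mathcal F]_H$. A *triple* is $(k,l,f)$ with $k,l>0$ and $f\in\mathcal G$. With suprema taken over triples, Benita et al. define
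$$\gamma(\mathcal G)=\inf_{x>1}\ \sup\ \frac{kf(k)+x(l-k)f(k)}{lf(l)},$$
$$\gamma_\theta(\mathcal G)=\sup_{k>l}\frac{(k-l)f(k)+\theta kf(k)}{(k-l)f(k)+\theta[(k-l)f(k)+lf(l)]},$$
$$\eta_\theta(\mathcal G)=\sup_{k>l}\frac{(1+\theta)kf(k)}{kf(k)+\theta[(k-l)f(k)+lf(l)]}.$$

A denominator can vanish only if $f$ vanishes at a positive argument. We then read the ratio as $\infty$ if its numerator is positive, and as $1$ otherwise. Thus, for $\lambda\ge1$, a ratio $N/D$ is at most $\lambda$ exactly when $N\le\lambda D$. Taking $k=l$ shows that $\gamma(\mathcal G)\ge1$.

The proofs revolve around the inequality
$$kf(k)+x(l-k)f(k)\le\lambda\, lf(l).\tag{1}$$
If $\lambda>\gamma(\mathcal G)$, some $x>1$ satisfies (1) for all triples. If $1\le\lambda<\gamma(\mathcal G)$, no $x>1$ does. By continuity, whenever (1) holds for all triples, it also holds with $k=0$ or $l=0$.

**Remark 1.** Suppose $k>l$ and $f(k)>0$, and put $s=l/k$ and $\rho=f(l)/f(k)$. Dividing through by $kf(k)$ shows that the reciprocals of the ratios in $\gamma_\theta$ and $\eta_\theta$ are, respectively,
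$$\frac{(1+\theta)(1-s)+\theta s\rho}{1+\theta-s}\qquad\text{and}\qquad 1-\frac{\theta}{1+\theta}\,s(1-\rho).\tag{2}$$

### 3.1 The Main Theorems

A bound is *tight* for a family of games if, for every $M$ below the bound, some game in the family satisfies the hypotheses of the statement and has PoA above $M$.

**Theorem 1** (Benita et al.). *Every $\theta$-free-flow congestion game with latencies in $\mathcal F$ has PoA at most $\max\{\gamma(\mathcal G),\gamma_\theta(\mathcal G)\}$. The bound is tight for single-source network games when $\mathcal F$ is weakly diverse, and for load balancing games when $\mathcal F$ is strongly diverse.*

*Proof.* We may assume that the bound is finite. Let $\lambda$ exceed it, and choose $x>1$ satisfying (1) for all triples. We first arrange that
$$1+\theta x\le\lambda(1+\theta).\tag{3}$$
If (3) fails, then $\theta>0$, and $z=(\lambda(1+\theta)-1)/\theta$ satisfies $1<z<x$. Clearing denominators in $\gamma_\theta(\mathcal G)\le\lambda$ gives, for $k>l$,
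$$\theta kf(k)+\big(\lambda(1+\theta)-1\big)(l-k)f(k)\le\theta\lambda\, lf(l).$$
This is (1) with $z$ in place of $x$. For $k\le l$, lowering $x$ cannot increase the left side of (1). So we may replace $x$ by $z$, and (3) holds.

Let $\sigma$ be an equilibrium and $\sigma^*$ an optimum, with loads $k_e$ and $l_e$. Write $\ell_e=f_e+\beta_e$, where $f_e\in\mathcal G$ and $\beta_e=\ell_e(0)$. Put $B=\sum_e k_e\beta_e$ and $B^*=\sum_e l_e\beta_e$. The free-flow condition, applied type by type, gives $B^*\le(1+\theta)B$. Since $x>1$, we get from (3)
$$B+x(B^*-B)\le\Big(\frac{1-x}{1+\theta}+x\Big)B^*=\frac{1+\theta x}{1+\theta}\,B^*\le\lambda B^*.$$
Adding (1) for every $(k_e,l_e,f_e)$ to this inequality yields
$$\mathsf{SUM}(\sigma)+x\sum_e(l_e-k_e)\,\ell_e(k_e)\le\lambda\,\mathsf{SUM}(\sigma^*).\tag{4}$$
The sum in (4) is nonnegative, because at the prices $\ell_e(k_e)$ the profile $\sigma$ gives every player a cheapest strategy. Hence the PoA is at most $\lambda$. Tightness is proved in Appendix A.3. ∎

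The same arguments apply without the free-flow hypothesis. Below, $\gamma(\mathcal F)$ is defined as above with $f$ ranging over $\mathcal F$. The proof is in Appendix A.4.

**Corollary 1** (Benita et al.). *Every congestion game with latencies in $\mathcal F$ has PoA at most $\gamma(\mathcal F)$. The bound is tight for path-disjoint network games, and for parallel-link games when $\mathcal F$ is scale-closed.*

We now turn to disjoint paths.

**Theorem 2** (Benita et al.). *Every $\theta$-free-flow path-disjoint network game with latencies in $\mathcal F$ has PoA at most $\max\{\gamma(\mathcal G),\eta_\theta(\mathcal G)\}$. The bound is tight when $\mathcal F$ is weakly diverse, and it is tight for parallel-link games when $\mathcal F$ is strongly diverse.*

*Proof.* Again let $\lambda$ exceed the bound, and choose $x>1$ satisfying (1) for all triples. Put $\mu=1-1/\lambda$. Clearing denominators in $\eta_\theta(\mathcal G)\le\lambda$ gives
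$$\frac{\theta}{1+\theta}\,l\,\big(f(k)-f(l)\big)\le\mu\,kf(k)\tag{5}$$
for $k>l>0$. This inequality is trivial when $l\ge k$ or $l=0$. Both (1) and (5) are linear in $f$, so they also hold for sums of members of $\mathcal G$.

Different source-sink pairs use disjoint edges, so it suffices to treat one pair, with demand $W>0$. A path $P$ has latency $\ell_P=f_P+\beta_P$, where $f_P$ is a sum of members of $\mathcal G$ and $\beta_P=\ell_P(0)$. Let $k_P$ and $l_P$ be its loads in an equilibrium $\sigma$ and an optimum $\sigma^*$. Let $L=\min_P\ell_P(k_P)$, so that $\mathsf{SUM}(\sigma)=LW$.

If $\beta_P<L$, then $P$ is used in $\sigma$, and hence $f_P(k_P)=L-\beta_P>0$. For such a path put
$$d_P=l_P\Big(1-\frac{f_P(l_P)}{f_P(k_P)}\Big),$$
so that $l_P(L-\ell_P(l_P))=(L-\beta_P)d_P$. If $\beta_P\ge L$, put $d_P=0$ and note that $l_P(L-\ell_P(l_P))\le0$.

Now cut $L$ at the threshold $b=\min\{L,\max_P\beta_P\}$:
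$$LW-\mathsf{SUM}(\sigma^*)=\sum_P l_P\big(L-\ell_P(l_P)\big)\le(L-b)\sum_Pd_P+\sum_P(b-\beta_P)d_P.\tag{6}$$

*The first term is at most $\mu(L-b)W$.* This is clear if $b=L$. Otherwise every path has $\beta_P<L$, and dividing (1) by $f_P(k_P)$ gives
$$k_P+x(l_P-k_P)\le\lambda(l_P-d_P).$$
Summing over paths gives $W\le\lambda(W-\sum_Pd_P)$, that is, $\sum_Pd_P\le\mu W$.

*The second term is at most $\mu bW$.* Only paths with $\beta_P<L$ contribute. They satisfy $\beta_P\le b\le(1+\theta)\beta_P$, and so $0\le b-\beta_P\le\frac{\theta}{1+\theta}b$. Dividing (5) by $f_P(k_P)$ gives $\frac{\theta}{1+\theta}d_P\le\mu k_P$. Hence $(b-\beta_P)d_P\le\mu bk_P$, whatever the sign of $d_P$, and we sum over paths.

The right side of (6) is therefore at most $\mu LW$, so $\mathsf{SUM}(\sigma^*)\ge LW/\lambda$. Tightness is proved in Appendix A.3. ∎

## 4. Interpretation and Discussion of the Results

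### 4.1 General Free-Flow Games

Represent a triple with $f(k)>0$ by the point $(s,s\rho)$, where $s=l/k$ and $\rho=f(l)/f(k)$. Inequality (1) says that this point lies on or above the line through $(1,1/\lambda)$ with slope $x/\lambda$. Inequality (3) says the same of $(1+\theta,1+\theta)$. The entire free-flow condition thus contributes one extra point.

A line can be obstructed by a chord joining two triples, or by a chord joining a triple to the extra point. The first kind gives $\gamma$. The second gives $\gamma_\theta$, because its height at $s=1$ is the first expression in (2).

### 4.2 Path-Disjoint Free-Flow Games

The two terms of (6) correspond to two extreme games. If $b=0$, there are no constant terms and the bound is $\gamma$. If $b=L$, every path costs at least $L/(1+\theta)$ even when empty. This is the limited-congestion setting of Correa et al. (2008), and the bound is $\eta_\theta$. Inequality (6) shows that intermediate games are no worse than the worse of these two.

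## 5. Concluding Remarks

Both theorems follow from inequality (1) and one further estimate each, namely (3) for general games and (5) for disjoint paths. The proofs use neither convexity nor differentiability of the latencies, and the tightness statements include infinite bounds. We have not revisited the evaluation of the bounds for polynomials or the empirical study in Benita et al.

## Appendix A. Omitted Proofs

In A.1–A.3 the class $\mathcal F$ is weakly diverse. For $\lambda>1$, a *$\lambda$-witness* is a $\theta$-free-flow load balancing game with latencies
$$\ell_e=a_ef_e+\beta_e,\qquad 0\ne f_e\in\mathcal G,\quad a_e,\beta_e\ge0,$$
together with two profiles:

- a profile $\sigma$ under which every resource has latency exactly $1$;
- a profile $\sigma^*$, not necessarily optimal, with $\mathsf{SUM}(\sigma^*)<W/\lambda$.

The profile $\sigma$ is an equilibrium of total latency $W$, so a $\lambda$-witness has PoA above $\lambda$.

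### A.1 Three Load Balancing Games

**Lemma 1.** *Let $\lambda>1$.*

*(i) If $\lambda<\gamma(\mathcal G)$, there is a parallel-link $\lambda$-witness.*

*(ii) If $\lambda<\eta_\theta(\mathcal G)$, there is a parallel-link $\lambda$-witness.*

*(iii) If $\lambda<\gamma_\theta(\mathcal G)$, there is a $\lambda$-witness.*

*Proof.* **(i)** For every $x>1$, some triple violates (1). Any violating triple has $f(k)>0$ and $k\ne l$. Let $X^+$ be the set of $x>1$ at which some triple with $k>l$ violates (1), and define $X^-$ likewise with $k<l$. These sets are open and cover $(1,\infty)$.

Both sets are nonempty. If $f(k)>0$, the triple $(k,2k,f)$ violates (1) for large $x$, so $X^-\neq\emptyset$. For $k<l$ we have $(k+\lambda(l-k))f(k)\le\lambda lf(l)$, so $\lambda\notin X^-$ and hence $\lambda\in X^+$.

Since $(1,\infty)$ is connected, some $x$ lies in both sets. Let $(k_1,l_1,f_1)$ and $(k_2,l_2,f_2)$ violate (1) at this $x$, with $k_1>l_1$ and $k_2<l_2$. The violations are strict, so we may perturb $l_2$ to make $(k_1-l_1)/(l_2-k_2)$ rational. Then there are positive integers $n_1,n_2$ with
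$$n_1k_1+n_2k_2=n_1l_1+n_2l_2=:W.$$

For $j=1,2$, take $n_j$ links of latency $f_j/f_j(k_j)$. Load each of them with $k_j$ in $\sigma$ and with $l_j$ in $\sigma^*$. All free-flow costs are $0$, all latencies under $\sigma$ are $1$, and
$$\lambda\,\mathsf{SUM}(\sigma^*)=\sum_j n_j\frac{\lambda l_jf_j(l_j)}{f_j(k_j)}<\sum_j n_j\big(k_j+x(l_j-k_j)\big)=W.$$

**Setup for (ii) and (iii).** Choose a triple with $k>l$ whose ratio, in $\eta_\theta$ or $\gamma_\theta$ respectively, exceeds $\lambda$. Then $f(k)>0$, and the corresponding expression in (2) is below $1/\lambda$. Perturbing $l$, we may assume that $s=l/k=p/q$ with positive integers $p<q$. For $\beta\in(0,1]$ define
$$h_\beta=\beta+(1-\beta)\frac{f}{f(k)}.$$
Then $h_\beta(0)=\beta$, $h_\beta(k)=1$ and $h_\beta(l)=\rho+(1-\rho)\beta$.

**(ii)** Take $W=k$ and two links, with latencies $h_1\equiv1$ and $h_{1/(1+\theta)}$. This game is $\theta$-free-flow. In $\sigma$ everyone uses the second link. In $\sigma^*$ an amount $l$ uses the second link and the rest use the first. Then
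$$\frac{\mathsf{SUM}(\sigma^*)}{W}=(1-s)+s\Big(\rho+\frac{1-\rho}{1+\theta}\Big)=1-\frac{\theta}{1+\theta}\,s(1-\rho)<\frac1\lambda .$$

**(iii)** Take disjoint groups $E_0,\dots,E_m$, where $E_j$ consists of $p^jq^{m-j}$ resources of latency $h_{(1+\theta)^{-j}}$. For $j=1,\dots,m$, type $j$ may use any resource in $E_{j-1}\cup E_j$, and its amount is
$$k|E_j|=l|E_{j-1}|=kq^ms^j.$$
This game is $\theta$-free-flow.

In $\sigma$, spread type $j$ evenly over $E_j$. Every resource then has latency $1$, including the constant ones in $E_0$. In $\sigma^*$, spread type $j$ evenly over $E_{j-1}$, where it pays $\rho+(1-\rho)(1+\theta)^{-(j-1)}$. Therefore
$$\frac{\mathsf{SUM}(\sigma^*)}{W}=\rho+(1-\rho)\,\frac{\sum_{j=0}^{m-1}\big(\frac{s}{1+\theta}\big)^j}{\sum_{j=0}^{m-1}s^j}.$$
As $m\to\infty$, this tends to
$$\rho+(1-\rho)\frac{(1+\theta)(1-s)}{1+\theta-s}=\frac{(1+\theta)(1-s)+\theta s\rho}{1+\theta-s}<\frac1\lambda,$$
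so any sufficiently large $m$ gives a witness. ∎

### A.2 From Load Balancing Games to Networks

**Lemma 2.** *If a $\lambda$-witness exists, then some $\theta$-free-flow single-source network game with latencies in $\mathcal F$ has PoA above $\lambda$. If the witness is parallel-link, the network can be taken path-disjoint.*

*Proof.* Let $c>0$ be a constant latency in $\mathcal F$. Fix an integer $K\ge1$, with $K\theta\ge1$ if $\theta>0$, and let $N$ be a large integer.

Create a source, and one sink for each type. For each resource $e$, draw a directed path from the source through new nodes. It has $\lceil Na_e\rceil$ edges of latency $f_e$ and $\lceil N\beta_e/c\rceil+K-1$ edges of latency $c$. Join its last node, by one more edge of latency $c$, to the sink of each type that may use $e$.

All these latencies lie in $\mathcal F$, and the network is path-disjoint if there is only one type. The paths to a sink correspond exactly to the resources of that type. Since the joining edges have constant latency, the network game is the witness with each $\ell_e$ replaced by
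$$\ell_e^N=\lceil Na_e\rceil f_e+\big(\lceil N\beta_e/c\rceil+K\big)c.$$
Note that
$$N\ell_e\le\ell_e^N\le N\ell_e+f_e+(K+1)c.\tag{7}$$

The new game is $\theta$-free-flow, because $t\le(1+\theta)t'$ implies $\lceil t\rceil+K\le(1+\theta)(\lceil t'\rceil+K)$. For $\theta=0$ this is monotonicity of the ceiling. For $\theta>0$ it follows from $\lceil t\rceil\le t+1\le t+K\theta$.

Let $\tau$ be an equilibrium of the new game, and let
$$R=\{e:\ell_e^N(k_e(\tau))<N\}.$$
By (7), $\ell_e^N(k_e(\sigma))\ge N$ for every $e$. So each resource in $R$ carries strictly less load under $\tau$ than under $\sigma$. On the other hand, every type with access to $R$ is placed entirely in $R$ by the equilibrium $\tau$, and no other type can load $R$. So the total load on $R$ under $\tau$ is at least that under $\sigma$. Hence $R$ is empty, and $\tau$ has total latency at least $NW$.

By (7) again, $\sigma^*$ has total latency at most $N\,\mathsf{SUM}(\sigma^*)+C$ in the new game, where $\mathsf{SUM}(\sigma^*)$ is its value in the witness and $C$ does not depend on $N$. Since $\mathsf{SUM}(\sigma^*)<W/\lambda$, the PoA exceeds $\lambda$ for large $N$. ∎

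### A.3 Tightness in Theorems 1 and 2

If the bound equals $1$, a single link of constant latency attains it. Otherwise, given $M$ below the bound, choose $\lambda$ strictly between $\max\{M,1\}$ and the bound.

Lemma 1 provides a $\lambda$-witness: use (i) or (iii) for Theorem 1, and (i) or (ii) for Theorem 2. If $\mathcal F$ is strongly diverse, the latencies of the witness lie in $\mathcal F$, so it is the required load balancing or parallel-link game. If $\mathcal F$ is weakly diverse, Lemma 2 turns it into the required single-source or path-disjoint network game. ∎

### A.4 Proof of Corollary 1

Let $\mathcal F$ be arbitrary. For $\lambda>\gamma(\mathcal F)$, choose $x>1$ satisfying (1) for all $k,l\geq0$ and $f\in\mathcal F$. Summing (1) with $f=\ell_e$ gives (4), and hence the upper bound.

If $\gamma(\mathcal F)=1$, a single link attains the bound. Otherwise let $1<\lambda<\gamma(\mathcal F)$. The proof of Lemma 1(i) uses no diversity assumption, and it uses $f(0)=0$ only for the free-flow condition. Applied to $\mathcal F$, it gives parallel links with latencies $a_ef_e$, where $f_e\in\mathcal F$, and profiles $\sigma,\sigma^*$ as in a witness. This settles the scale-closed case.

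For general $\mathcal F$, replace link $e$ by a source-sink path of $\lceil Na_e\rceil$ edges of latency $f_e$. Then (7) holds with $c=0$, and the last two paragraphs of the proof of Lemma 2 apply unchanged. ∎
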